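\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage{geometry}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\sD{{\mathscr D}}
\def\sP{{\mathscr P}}
\def\sU{{\mathscr U}}
\def\sV{{\mathscr V}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}

\newtheorem{lemma}{Lemma}[section]
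\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{\sl Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Fano threefolds which are quantum projective spaces]{A characterization of the Fano threefolds which are quantum projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth Fano threefold has a homogeneous coordinate algebra which is AS-regular over a finite dimensional algebra if and only if its third Betti number is zero. The same condition is equivalent to the existence of a $3$-tilting bundle, and to the existence of a noncommutative crepant resolution of the anticanonical cone.

The proof rests on a gluing construction, which also shows that, in any dimension, a blow-up has a tilting bundle whenever the base and the center have one. We also give, in every dimension $d\geq 7$, a Fano manifold with a tilting bundle but no $d$-tilting bundle.
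\end{abstract}

\maketitle

\tableofcontents

The ground field is $\CC$. Varieties are smooth and projective, and functors between derived categories are derived.

\section{Introduction}

The quantum projective spaces of noncommutative algebraic geometry are the categories $\tails A$, where $A$ is an AS-regular algebra. If the degree zero part of $A$ is allowed to be a finite dimensional algebra, or if $A$ is allowed to be a $\ZZ$-algebra, then commutative varieties other than $\PP^n$ appear among them.

Mori and Ueyama \cite[Theorem 4.1]{MU} treated the first setting, and Mori and Nyman \cite[Theorem 1.2]{MN} the second. Extending work of Bondal and Polishchuk \cite{BP}, they proved that a category with a canonical bimodule has a regular coordinate algebra exactly when it carries an ample full geometric helix. Mori and Nyman then constructed such helices on smooth quadrics.

On a variety $X$ of dimension $d$, a full geometric helix of vector bundles, in the relative sense of \cite{MU}, is generated by a \emph{$d$-tilting bundle}. This is a tilting bundle $T$ such that
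$$\Ext^q_X(T, T\otimes \omega_X^{-1})=0 \quad\textnormal{for all } q>0,$$
or equivalently such that $\gldim \End_X(T)=d$. One is therefore led to the following problem, which Tomonaga \cite{To} singles out as a central one in the subject.

\begin{question} \label{q.main}
Which varieties of dimension $d$ have a $d$-tilting bundle?
\end{question}

The answer is known for $d\leq 2$. Van den Bergh \cite[Proposition 7.3]{VdB} constructed $2$-tilting bundles on del Pezzo surfaces, in order to obtain noncommutative crepant resolutions (NCCRs) of their cones; see also \cite{BS}. Tomonaga \cite{To} proved the conjecture of Chan that a surface has a $2$-tilting bundle if and only if it is weak del Pezzo. He also proved that, in every dimension, the existence of a $d$-tilting bundle forces $-K_X$ to be nef and big.

In dimension three, there are 105 families of Fano manifolds, and 59 of them have $b_3=0$ \cite{IP, MM}. Among these, $3$-tilting bundles were known on the four families of Picard rank one \cite{BP, Ka, Ku, O1}, on the 18 toric ones \cite{BDM, Ue}, and on products. See \cite[Example 5.15]{KP} for a recent list of examples in all dimensions. As far as we know, there was no result covering the remaining families. Our main result (Theorem \ref{thm.exist} and Theorem \ref{thm.char}) answers Question \ref{q.main} for every Fano threefold.

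\begin{theorem} \label{thm.main}
For a Fano threefold $X$, the following are equivalent:
\begin{enumerate}
\item $b_3(X)=0$.
\item $X$ has a tilting bundle.
\item $X$ has a $3$-tilting bundle.
\item $\coh X\cong \tails A$ for a right noetherian algebra $A$ which is AS-regular over a finite dimensional algebra.
\item The anticanonical ring $\bigoplus_{n\geq 0}H^0(X, \omega_X^{-n})$ has an NCCR.
\end{enumerate}
\end{theorem}

The essential implication is (1) $\Rightarrow$ (3). As in \cite{MN}, we obtain the regular algebra from a geometric helix, but we never write down the members of the helix. We read the geometric condition as saying that the nonpositive part of a t-structure is stable under the inverse of the canonical bimodule. Such t-structures can be glued along blow-ups, and for most families stability reduces to the vanishing of a single cohomology group of an ideal sheaf (Corollary \ref{cor.crit}).

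The gluing works in all dimensions. It gives the following extension (Theorem \ref{thm.blow}) of the theorem of Hille and Perling \cite{HP} that rational surfaces have tilting bundles.

\begin{theorem}
If $X$ and a smooth subvariety $Z\subset X$ have tilting bundles, then so does the blow-up of $X$ along $Z$.
\end{theorem}

The approximation procedure we use is the gluing of silting objects \cite{AI, LVY}, a derived form of the universal extensions in \cite{HP}. What we add is a criterion for the result to be a vector bundle, and control of its twist by $\omega_X^{-1}$. Tilting bundles relative to the base of a blow-up were studied in \cite{BB}. The t-structures in Section \ref{sec.block} express Castelnuovo--Mumford regularity with respect to a block collection, an idea of Costa and Mir\'o-Roig \cite{CM}. The implication (5) $\Rightarrow$ (1) follows the method of Dao, Iyama, Takahashi and Vial \cite{DITV}.

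The paper is arranged as follows. Section \ref{sec.tilt} relates tilting bundles to helices and proves the gluing criterion. Section \ref{sec.blow} applies it to blow-ups, and Section \ref{sec.block} to the threefolds from which the blow-ups start. In Section \ref{sec.main} we prove Theorem \ref{thm.main}, and show that the implication (2) $\Rightarrow$ (3) fails for Fano manifolds of dimension at least 7.

\section{Tilting Bundles and Helices} \label{sec.tilt}

\subsection{Positivity}

We write $\sD(X)=\sD^b(\coh X)$ and $\Hom^q(M, N)=\Hom(M, N[q])$. We denote by $\sD^{\leq n}(X)$ the complexes whose cohomology sheaves vanish in degrees $>n$, and by $M^{\vee}$ the derived dual of $M$. For $S\in \sD(X)$, let $\<S\>$ be the thick subcategory generated by $S$. Let $\<S\>_+$ be the smallest full subcategory containing $S$ and closed under extensions, direct summands and $[1]$.

A sheaf $T$ is \emph{pretilting} if $\Hom^q(T, T)=0$ for $q\neq 0$. In this case $\<T\>\cong K^b(\add T)$, where $\add T$ consists of the summands of finite direct sums of copies of $T$. It is \emph{tilting} if moreover $\<T\>=\sD(X)$. For a tilting bundle $T$, we put
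$$\sU_T:=\{M\in \sD(X)\mid \Hom^q(T, M)=0 \textnormal{ for all } q>0\}.$$

\begin{lemma} \label{lem.aisle}
If $T$ is a tilting bundle, then $\sU_T=\<T\>_+\subset \sD^{\leq 0}(X)$.
\end{lemma}

\begin{proof}
Objects of $\sU_T$ correspond to bounded complexes of projective $\End(T)$-modules with no cohomology in positive degrees. Such a complex is homotopy equivalent to one with no terms in positive degrees, so $\sU_T\subset \<T\>_+$. The other inclusions are clear.
\end{proof}

\begin{definition}
Let $T$ be a tilting bundle. An object $\cF\in \sD(X)$ is \emph{$T$-positive} if $\sU_T\otimes \cF\subset \sU_T$.
\end{definition}

The $T$-positive objects are closed under extensions, $[1]$ and tensor products. If $\sU_T=\<S\>_+$, then $\cF$ is $T$-positive if and only if $S\otimes \cF\in \sU_T$. Taking $S=T$, we see that $T$ is $d$-tilting if and only if $\omega_X^{-1}$ is $T$-positive.

We use the characterizations of \cite{MN, MU} in the following form.

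\begin{theorem} \label{thm.helix}
Let $X$ be a Fano manifold of dimension $d\geq 1$.
\begin{enumerate}
\item If $T$ is a $d$-tilting bundle, then $A=\bigoplus_{i\geq 0}\Hom(T, T\otimes \omega_X^{-i})$ is a right noetherian AS-regular algebra over $\End(T)$ of dimension $d+1$, and $\coh X\cong \tails A$.
\item Suppose that $\coh X\cong \tails A$, where $A$ is right coherent, and is either AS-regular over a finite dimensional algebra or an ASF$^{++}$-regular $\ZZ$-algebra. Then $X$ has a tilting sheaf $T$ with $\gldim \End(T)=d$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a tilting sheaf $T$, we have $\gldim \End(T)=d$ if and only if $\Ext^q(T, T\otimes \omega_X^{-1})=0$ for all $q>0$; see \cite{BF} and \cite[Section 1]{To}.

(1) Every $\omega_X^{-i}$ with $i\geq 0$ is $T$-positive. Hence $\{T\otimes \omega_X^{-i}\}_{i\in \ZZ}$ is a full geometric relative helix of period 1. It is ample by Serre's theorems, so \cite[Theorem 4.1]{MU} applies. The algebra $A$ is noetherian because it is finite over the anticanonical ring.

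(2) By \cite[Theorem 4.1]{MU} or \cite[Theorem 1.2]{MN}, $\coh X$ contains a full geometric (relative) helix $\{E_i\}$ of some period $\ell$. Take $T=E_0\oplus \cdots \oplus E_{\ell-1}$.
\end{proof}

\subsection{Gluing}

In a semiorthogonal decomposition, there are no morphisms from later components to earlier ones.

\begin{proposition} \label{prop.glue}
Let $\Delta_0, \dots, \Delta_m\in \sD(X)$, and put
$$\sU:=\{M\in \sD(X)\mid \Hom^q(\Delta_i, M)=0 \textnormal{ for all } i \textnormal{ and all } q>0\}.$$
Suppose that
\begin{enumerate}
\item[(G1)] $\<\Delta_0\>, \dots, \<\Delta_m\>$ is a semiorthogonal decomposition of $\sD(X)$, and $\Hom^q(\Delta_i, \Delta_i)=0$ for all $i$ and all $q>0$,
\item[(G2)] $\Delta_i^{\vee}\in \sD^{\leq 0}(X)$ for all $i$, and
\item[(G3)] $\sU\subset \sD^{\leq 0}(X)$.
\end{enumerate}
Then $X$ has a tilting bundle $T$ such that $\sU_T=\sU$.
\end{proposition}

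\begin{proof}
Let $\sV$ be the closure of $\{\Delta_0, \dots, \Delta_m\}$ under extensions, direct summands and $[-1]$. Then $\Hom^q(\sV, \sU)=0$ for $q>0$. If $M\in \sV\cap \sU$, then $M^{\vee}, M\in \sD^{\leq 0}(X)$ by (G2) and (G3). The derived fibers of $M$ are therefore concentrated in degree 0. It follows that every object of $\sV\cap \sU$ is a pretilting vector bundle.

Put $\sD_j=\<\Delta_0\oplus \cdots \oplus \Delta_j\>$ and $\sD_{-1}=0$. We construct by induction objects $T_j\in \sV\cap \sU$ such that $\<T_0\oplus \cdots \oplus T_j\>=\sD_j$. Suppose that $T_{<j}=T_0\oplus \cdots \oplus T_{j-1}$ has been constructed. By (G1), there is a triangle
$$B\to \Delta_j\to \nabla$$
with $B\in \sD_{j-1}$ and $\Hom(\sD_{j-1}, \nabla)=0$. For $i\geq j$ we have $\Hom^*(\Delta_i, B)=0$, so $\Hom^q(\Delta_i, \nabla)\cong \Hom^q(\Delta_i, \Delta_j)=0$ for $q>0$. Hence $\nabla\in \sU$.

Since $\sD_{j-1}\cong K^b(\add T_{<j})$, stupid truncation gives a triangle $B'\to B\to B''$. Here $B'$ and $B''$ are complexes over $\add T_{<j}$ in degrees $\geq 1$ and $\leq 0$, respectively. Thus $B'[1]\in \sV$ and $B''\in \sU$. Let $T_j$ be the cone of the composition $B'\to B\to \Delta_j$. By the octahedral axiom, we have triangles
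$$\Delta_j\to T_j\to B'[1], \qquad B''\to T_j\to \nabla.$$
The first shows that $T_j\in \sV$ and $\<T_{<j}\oplus T_j\>=\sD_j$. The second shows that $T_j\in \sU$.

Therefore $T=T_0\oplus \cdots \oplus T_m$ is a tilting bundle. Since $T\in \sV$, we have $\sU\subset \sU_T$. Since $T\in \sU$, we have $\sU_T=\<T\>_+\subset \sU$.
\end{proof}

\section{Blow-ups} \label{sec.blow}

\subsection{Tilting Bundles on Blow-ups}

Let $Z\subset X$ be a smooth closed subscheme of pure codimension $c\geq 2$, and let $\pi:Y\to X$ be its blow-up. Let $\iota:E\to Y$ be the exceptional divisor, $p:E\to Z$ the projection, and $\cO_E(1)=\cO_Y(-E)|_E$. For $M\in \sD(Y)$, put
$$\Psi_i(M):=p_*(\iota^*M\otimes \cO_E(-i))\in \sD(Z).$$
We omit the direct image from $Z$ to $X$ from the notation. There are triangles
\begin{equation} \label{eq.tri}
\pi_*(M((i-1)E))\to \pi_*(M(iE))\to \Psi_i(M).
\end{equation}
We also put
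$$\sP:=\{M\in \sD(Y)\mid \pi_*(M(iE))\in \sD^{\leq 0}(X) \textnormal{ for } 0\leq i\leq c-1\}.$$

\begin{lemma} \label{lem.P}
We have $\pi^*\sD^{\leq 0}(X)\subset \sP$, $\sP\otimes \cO(-E)\subset \sP$, and $\sP\subset \sD^{\leq 0}(Y)$.
\end{lemma}

\begin{proof}
The first inclusion holds because $\pi_*\cO(iE)\cong \cO_X$ for $0\leq i\leq c-1$. Locally on $X$, the $c$ equations of $Z$ generate $\cO(-E)$, so there is an exact Koszul complex
$$0\to \cO((c-1)E)\to \cdots \to \cO(E)^{\oplus \binom{c}{2}}\to \cO^{\oplus c}\to \cO(-E)\to 0.$$
Hence $\pi_*(M(-E))\in \sD^{\leq 0}(X)$ for $M\in \sP$, which gives the second inclusion. By iteration, $\pi_*(M(-nE))\in \sD^{\leq 0}(X)$ for all $n\geq 0$. Since $-E$ is $\pi$-ample, taking $n\gg 0$ gives $M\in \sD^{\leq 0}(Y)$.
\end{proof}

\begin{theorem} \label{thm.blow}
If $T$ and $G$ are tilting bundles on $X$ and $Z$, respectively, then $Y$ has a tilting bundle $T'$ such that
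$$\sU_{T'}=\{M\in \sD(Y)\mid \pi_*M\in \sU_T \textnormal{ and } \Psi_i(M)\in \sU_G \textnormal{ for } 1\leq i\leq c-1\}.$$
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop.glue} to
$$\Delta_0=\pi^*T, \qquad \Delta_i=\iota_*(p^*G\otimes \cO_E(i-1))[-1] \quad (1\leq i\leq c-1).$$
Condition (G1) follows from Orlov's blow-up formula \cite{O2}. For $i\geq 1$, the dual $\Delta_i^{\vee}\cong \iota_*(p^*G^{\vee}\otimes \cO_E(-i))$ is a sheaf, so (G2) holds. The same formula gives $\Hom^q(\Delta_i, M)\cong \Hom^q(G, \Psi_i(M))$, so $\sU$ is the category in the statement. By Lemma \ref{lem.aisle} and (\ref{eq.tri}) we have $\sU\subset \sP$, so (G3) follows from Lemma \ref{lem.P}.
\end{proof}

\begin{corollary}
The moduli space $\overline M_{0, n}$ has a tilting bundle for every $n\geq 3$.
\end{corollary}

\begin{proof}
By Keel \cite{Ke}, $\overline M_{0, n+1}$ is an iterated blow-up of $\overline M_{0, n}\times \PP^1$. The centers are disjoint unions of products $\overline M_{0, a}\times \overline M_{0, b}$ with $a, b\leq n$. Since an exterior product of tilting bundles is tilting, the result follows by induction.
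\end{proof}

\subsection{Positivity on Blow-ups of Threefolds}

In this subsection, $X$ is a threefold with a tilting bundle $T$.

\begin{lemma} \label{lem.curve}
Let $Z$ be a disjoint union of smooth rational curves, and $\cF\in \sD(Y)$. If $\pi_*\cF$ is $T$-positive and $\Psi_1(\cF), \Psi_2(\cF)\in \sD^{\leq 0}(Z)$, then $\cF$ is $T'$-positive for some tilting bundle $T'$ on $Y$.
\end{lemma}

\begin{proof}
Let $G=\cO(-s)\oplus \cO(-s-1)$ on each component of $Z$. By Serre vanishing, we may choose $s$ so large that
\begin{equation} \label{eq.G}
T|_Z\otimes \Psi_1(\cF)\in \sU_G.
\end{equation}
Let $T'$ be given by Theorem \ref{thm.blow}, and let $M\in \sU_{T'}$. By \cite{O2}, there is a triangle
$$\pi^*B\to M\to M', \qquad B=\pi_*M\in \sU_T, \quad M'=\iota_*(p^*N\otimes \cO_E(-1))$$
for some $N\in \sD(Z)$. It is enough to show that $\pi^*B\otimes \cF$ and $M'\otimes \cF$ lie in $\sU_{T'}$.

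We have $\pi_*(\pi^*B\otimes \cF)\cong B\otimes \pi_*\cF\in \sU_T$ by assumption. Moreover, $\Psi_1(\pi^*B\otimes \cF)\cong B|_Z\otimes \Psi_1(\cF)$ lies in $\sU_G$ by (\ref{eq.G}), since $B\in \<T\>_+$. Hence $\pi^*B\otimes \cF\in \sU_{T'}$.

The standard triangle $p^*N[1]\to \iota^*M'\to p^*N\otimes \cO_E(-1)$ induces a triangle
\begin{equation} \label{eq.psi}
N\otimes \Psi_1(\cF)[1]\to \Psi_1(M'\otimes \cF)\to N\otimes \Psi_2(\cF),
\end{equation}
and likewise with $\cO_Y$ in place of $\cF$. We have $\Psi_1(\cO_Y)=0$ and $\Psi_2(\cO_Y)\cong L[-1]$ for a line bundle $L$. Therefore
$$N\otimes L[-1]\cong \Psi_1(M')\cong \Psi_1(M)\in \sU_G\subset \sD^{\leq 0}(Z),$$
so $N\in \sD^{\leq -1}(Z)$. It follows from (\ref{eq.psi}) that $\Psi_1(M'\otimes \cF)\in \sD^{\leq -1}(Z)$. Also, $\pi_*(M'\otimes \cF)\cong N\otimes \Psi_1(\cF)\in \sD^{\leq -1}(Z)$. Since $\dim Z=1$, objects of $\sD^{\leq -1}(Z)$ have no hypercohomology in positive degrees. They therefore lie in $\sU_G$, and their direct images lie in $\sU_T$. Hence $M'\otimes \cF\in \sU_{T'}$.
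\end{proof}

\begin{definition}
A \emph{rational center} in $X$ is one of the following data. To each we attach a variety $\widetilde X$ and an ideal sheaf $\cJ\subset \cO_X$.
\begin{enumerate}
\item A finite set $Z\subset X$. Then $\widetilde X$ is the blow-up along $Z$, and $\cJ=\cI_Z^2$.
\item A disjoint union $Z\subset X$ of smooth rational curves, together with a finite, possibly empty, set $S\subset Z$ of \emph{marked points}. Then $\widetilde X$ is obtained by blowing up $Z$ and then the exceptional fibers over $S$, and $\cJ=\cI_S\cI_Z$.
\end{enumerate}
\end{definition}

\begin{remark} \label{rem.center}
(1) In both cases, $\cO_X/\cJ$ is supported in dimension $\leq 1$ and $H^1(\cO_X/\cJ)=0$.

(2) In the second case, $\widetilde X$ is also obtained by blowing up $S$ and then the strict transform of $Z$. Indeed, in toric coordinates at a marked point, both procedures add the rays $e_1+e_2$ and $e_1+e_2+e_3$ and produce the same fan.
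\end{remark}

\begin{proposition} \label{prop.center}
For a rational center in $X$, if $\cJ\otimes \omega_X^{-1}$ is $T$-positive, then $\widetilde X$ has a $3$-tilting bundle.
\end{proposition}

\begin{proof}
First suppose that $Z$ is finite, and take $G=\cO_Z$ in Theorem \ref{thm.blow}. Since $\sU_G=\sD^{\leq 0}(Z)$, the triangles (\ref{eq.tri}) give
$$\sU_{T'}=\{M\in \sP\mid \pi_*M\in \sU_T\}.$$
By Lemma \ref{lem.P}, tensoring with $\omega_Y^{-1}\cong (\pi^*\omega_X^{-1})(-2E)$ preserves $\sP$. Let $M\in \sU_{T'}$, and let $M'$ be the cone of $\pi^*\pi_*M\to M$. Then $M'$ lies in $\sP$ and is supported on $E$. Consider the triangle
$$\pi_*M\otimes \cJ\otimes \omega_X^{-1}\to \pi_*(M\otimes \omega_Y^{-1})\to \pi_*(M'\otimes \omega_Y^{-1}).$$
The first term lies in $\sU_T$ by assumption. So does the last, because it lies in $\sD^{\leq 0}(X)$ and has finite support. Hence $M\otimes \omega_Y^{-1}\in \sU_{T'}$.

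Now suppose that $Z$ is a union of curves. Put $\Gamma=p^{-1}(S)$ and $\cF=\cI_{\Gamma}\otimes \omega_Y^{-1}$. Applying $\pi_*$ to
$$0\to \cI_{\Gamma}(-E)\to \cO_Y(-E)\to \cO_{\Gamma}(1)\to 0$$
identifies $\pi_*(\cI_{\Gamma}(-E))$ with the kernel of the surjection $\cI_Z\to \cI_Z/\cI_S\cI_Z$. Thus $\pi_*\cF\cong \cJ\otimes \omega_X^{-1}$. Since $\cI_{\Gamma}$ is torsion-free, $\iota^*\cI_{\Gamma}$ is a sheaf, and there is an exact sequence
$$0\to \cO_{\Gamma}(1)\to \iota^*\cI_{\Gamma}\to \cO_E(-\Gamma)\to 0.$$
The line bundle $\omega_Y^{-1}$ has degree 1 on the fibers of $p$. So $\iota^*\cF\otimes \cO_E(-i)$ is an extension of a line bundle of fiber degree $1-i$ by $\cO_{\Gamma}(2-i)$, and $\Psi_i(\cF)\in \sD^{\leq 0}(Z)$ for $i=1, 2$. By Lemma \ref{lem.curve}, $\cF$ is $T'$-positive for some tilting bundle $T'$ on $Y$.

If $S=\emptyset$, this is the assertion. In general, we apply the case $S=\emptyset$ to the triple $(Y, T', \Gamma)$.
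\end{proof}

\section{Four-block Collections} \label{sec.block}

\begin{definition}
A \emph{four-block collection} on a threefold $X$ is a sequence $(F_0, F_1, F_2, F_3)$ of vector bundles such that
\begin{enumerate}
\item[(B1)] each $F_i$ is a direct sum of mutually orthogonal exceptional bundles, and
\item[(B2)] these exceptional bundles, taken in order, form a full strong exceptional collection.
\end{enumerate}
We write $\cH_{ij}=F_i^{\vee}\otimes F_j$.
\end{definition}

\begin{proposition} \label{prop.block}
If $X$ has a four-block collection, then it has a tilting bundle $T$ with the following property. Let $\cJ\subset \cO_X$ be an ideal sheaf such that $\cO_X/\cJ$ is supported in dimension $\leq 1$. If
$$H^1(\cH_{ij}\otimes \cO_X/\cJ)=0 \textnormal{ for } j-i\geq 2, \qquad\textnormal{and}\qquad H^1(\cH_{03}\otimes \cJ)=0,$$
then $\cJ\otimes \omega_X^{-1}$ is $T$-positive. In particular, $T$ is $3$-tilting.
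\end{proposition}

\begin{proof}
Put $\Delta_i=F_i[-i]$. Conditions (G1) and (G2) are clear. Let $\nabla_i=F_i\otimes \omega_X[3-i]$ be the image of $\Delta_i$ under the Serre functor, and put $\nabla=\bigoplus_i\nabla_i$. We have
$$\Hom^q(\nabla_i, \nabla_j)\cong \Ext^{q+i-j}(F_i, F_j).$$
So the indecomposable summands of $\nabla$ form a full exceptional collection with no morphisms of degree $\leq 0$ between distinct members. By \cite[Lemma 3.14]{Ma}, their extension closure is the heart of a bounded t-structure. The nonpositive part of this t-structure is
$$\<\nabla\>_+=\{M\mid \Hom^q(M, \nabla)=0 \textnormal{ for all } q<0\},$$
which equals $\sU$ by Serre duality. Since $\nabla\in \sD^{\leq 0}(X)$, condition (G3) holds. Proposition \ref{prop.glue} gives a tilting bundle $T$ with $\sU_T=\sU=\<\nabla\>_+$.

It remains to show that $\nabla\otimes \cJ\otimes \omega_X^{-1}\in \sU$, that is,
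$$H^s(\cH_{ij}\otimes \cJ)=0 \quad\textnormal{for } s\geq 4-(j-i).$$
There is nothing to prove if $s\geq 4$. By (B2), $\cH_{ij}$ has no higher cohomology, so $H^s(\cH_{ij}\otimes \cJ)\cong H^{s-1}(\cH_{ij}\otimes \cO_X/\cJ)$ for $s\geq 2$. This vanishes for $s=3$ by dimension. The cases $s=2$ and $s=1$ are the two hypotheses.
\end{proof}

Let $Q\subset \PP^4$ be the quadric threefold, and $\Sigma$ its globally generated spinor bundle of rank 2. Let $V_5\subset \operatorname{Gr}(2, 5)$ be the quintic del Pezzo threefold, with tautological sequence $0\to \cS\to \cO^{\oplus 5}\to \cQ\to 0$. Let $W\subset \PP^2\times \PP^2$ be the flag variety, with projections $p_1, p_2$. We write $\Theta=T_{\PP^2}(-1)$ and $\Theta_i=p_i^*\Theta$.

\begin{lemma} \label{lem.list}
The following are four-block collections. In each case $F_0=\cO$, and $\cH_{ij}$ is globally generated for $j-i\geq 2$.
\begin{enumerate}
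\item On $\PP^3$, $\PP^1\times \PP^2$ and $(\PP^1)^3$, written as $\prod_t\PP^{n_t}$: the bundle $F_i$ is the sum of all $\cO(a_1, a_2, \dots)$ with $0\leq a_t\leq n_t$ and $\sum_ta_t=i$.
\item On $Q$: $(\cO, \Sigma, \cO(1), \cO(2))$.
\item On $V_5$: $(\cO, \cQ, \cS^{\vee}, \cO(1))$.
\item On $W$: $(\cO,\ \Theta_1\oplus \Theta_2,\ \cO(1, 0)\oplus \cO(0, 1),\ \cO(1, 1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) follows from Beilinson's theorem and the K\"unneth formula. The collections (2) and (3) are full exceptional by \cite{Ka} and \cite{Fa, O1}. A full exceptional collection of $\dim X+1$ sheaves is strong by \cite[Proposition 3.3]{BP}.

For (4), recall that $(\cO, \Theta, \cO(1))$ is a full strong exceptional collection on $\PP^2$. By the Euler sequence, its members have no higher $\Ext$ to $\Theta(1)$. The functor $p_{1*}$ sends
$$\cO,\ \Theta_1,\ \Theta_2,\ \cO(1, 0),\ \cO(0, 1),\ \cO(1, 1) \quad\textnormal{to}\quad \cO,\ \Theta,\ \cO^{\oplus 3},\ \cO(1),\ \Theta,\ \Theta(1).$$
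By adjunction and symmetry, this gives the required values of all $\Ext$ groups whose source is one of the first five bundles. All $\Ext$ groups from $\cO(1, 1)$ to these five vanish, since $p_{i*}\cO(-1, -1)=0$. The exact sequence $0\to \cO(-1, 1)\to \Theta_2\to \cO(1, 0)\to 0$ shows that the collection generates $p_1^*\sD(\PP^2)\otimes \cO(0, 1)$. It also generates $p_1^*\sD(\PP^2)$, so it is full by \cite{O2}.

Global generation follows from $\Sigma^{\vee}(1)\cong \Sigma$, $\cQ^{\vee}(1)\cong \wedge^2\cQ$ and $\Theta^{\vee}(1)\cong \Theta$.
\end{proof}

Combining Remark \ref{rem.center} (1), Proposition \ref{prop.center} and Proposition \ref{prop.block}, we obtain the criterion that we will use.

\begin{corollary} \label{cor.crit}
Let $X$ be one of the six threefolds in Lemma \ref{lem.list}, with a rational center. If the restriction map
\begin{equation} \label{eq.res}
H^0(F_3)\to H^0(F_3\otimes \cO_X/\cJ)
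\end{equation}
is surjective, or equivalently $H^1(F_3\otimes \cJ)=0$, then $\widetilde X$ has a $3$-tilting bundle.
\end{corollary}

\section{Fano Manifolds which are Quantum Projective Spaces} \label{sec.main}

\subsection{A Characterization in Dimension Three}

One family is not a blow-up of the above kind, and we treat it directly.

\begin{lemma} \label{lem.224}
A smooth divisor $X\subset \PP^2\times \PP^2$ of bidegree $(1, 2)$ has a $3$-tilting bundle.
\end{lemma}

\begin{proof}
Write $X=\{\sum_ix_if_i(y)=0\}$. Smoothness forces the conics $f_i$ to have no common zero. Hence the second projection $r:X\to \PP^2$ is a $\PP^1$-bundle. We have $\omega_X^{-1}\cong \cO(2, 1)$.

Let $G=\cO\oplus \Theta\oplus \cO(1)$ on $\PP^2$. The Euler sequence gives $\Ext^q(G, G(1))=0$ for $q>0$. Also, $\Ext^2(G, G(-1))$ is dual to $\Hom(G, G(-2))=0$. So $\cO(1)$ and $\cO(-1)[1]$ are $G$-positive. For $a\geq 0$, the object $r_*\cO(a, 1)$ is the cone of a morphism from a sum of copies of $\cO(-1)$ to a sum of copies of $\cO(1)$. It is therefore $G$-positive.

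Put $\Delta_0=r^*G$ and $\Delta_1=r^*G\otimes \cO(1, 0)$. Then (G1) and (G2) hold, and
$$\sU=\{M\mid r_*M\in \sU_G \textnormal{ and } r_*(M(-1, 0))\in \sU_G\}.$$
For $M\in \sU$, there is a triangle $r^*B\to M\to (r^*N)(-1, 0)$ with $B=r_*M\in \sU_G$. Since $r_*\cO(-2, 0)\cong \cO(-2)[-1]$, we have $N\cong r_*(M(-1, 0))\otimes \cO(2)[1]\in \sU_G$. In particular (G3) holds, so $\sU=\sU_T$ for a tilting bundle $T$. For $a=1, 2$, the triangle
$$B\otimes r_*\cO(a, 1)\to r_*(M(a, 1))\to N\otimes r_*\cO(a-1, 1)$$
shows that $r_*(M(a, 1))\in \sU_G$. Hence $M(2, 1)\in \sU$.
\end{proof}

\begin{theorem} \label{thm.exist}
Every Fano threefold with $b_3=0$ has a $3$-tilting bundle.
\end{theorem}

\begin{proof}
We use the classification of Iskovskikh and Mori--Mukai \cite{IP, MM}, with the usual numbering. The 59 families with $b_3=0$ are the following:
\begin{itemize}
\item the 18 toric Fano threefolds,
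\item the 5 families of products of $\PP^1$ with a non-toric del Pezzo surface,
\item $Q$, $V_5$, $V_{22}$, $W$, and the family 2-24 of Lemma \ref{lem.224}, and
\item the 31 families $\widetilde X$ in Table \ref{tab}.
\end{itemize}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|p{9.2cm}|}
\hline
$X$ & $F_3$ & Family and rational center \\
\hline
$\PP^3$ & $\cO(3)$ & 2-27: twisted cubic. 2-30: conic. 3-12: line and twisted cubic. 3-18: line and conic. 4-6: three lines. 3-16, 3-23: twisted cubic, resp.\ conic, with one marked point. \\
\hline
$Q$ & $\cO(2)$ & 2-21: rational normal quartic. 2-29: conic. 2-31: line. 3-15: line and conic. 3-20: two lines. 3-10: two conics. 3-19: two points not on a line of $Q$. 4-4, 5-1: conic with two, resp.\ three, marked points. \\
\hline
$V_5$ & $\cO(1)$ & 2-20: twisted cubic. 2-22: conic. 2-26: line. \\
\hline
$W$ & $\cO(1, 1)$ & 3-13: curve embedded as a conic by both projections. 3-24: line. 4-7: two lines. \\
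\hline
$\PP^1\times \PP^2$ & $\cO(1, 2)$ & 3-5, 3-21, 3-22: curve of bidegree $(5, 2)$, $(2, 1)$, resp.\ $(0, 2)$, embedded by the projection to $\PP^2$. 4-5: curves of bidegrees $(2, 1)$ and $(1, 0)$. 3-8: intersection of divisors of types $(1, 2)$ and $(0, 2)$. 3-17: intersection of two divisors of type $(1, 1)$. \\
\hline
$(\PP^1)^3$ & $\cO(1, 1, 1)$ & 4-8, 4-3, 4-13: curve of tridegree $(1, 1, a)$ with $a=0$, $2$, resp.\ $3$. \\
\hline
\end{tabular}
\medskip
\caption{The remaining Fano threefolds with $b_3=0$.} \label{tab}
\end{table}

The descriptions in the table are those of \cite{MM}, up to the following reformulations. For 3-16, 3-23 and 4-4 we use Remark \ref{rem.center} (2). The threefold 3-24 is $W\times_{\PP^2}\mathbb F_1$, which is the blow-up of $W$ along a fiber. The threefolds 3-8 and 3-17 are given as divisors in $\mathbb F_1\times \PP^2$ and $\PP^1\times \PP^1\times \PP^2$. Both ambient spaces are $\PP^1$-bundles over $\PP^1\times \PP^2$. In fiber coordinates $(u:v)$, the divisor has equation $ug+vh=0$, where $g, h$ have the types listed. Smoothness of the divisor forces $\{g=h=0\}$ to be a smooth curve, and the divisor is its blow-up. The components of this curve are rational because $b_3=0$.

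Toric Fano threefolds have $3$-tilting bundles by \cite{BDM, Ue}. Del Pezzo surfaces have $2$-tilting bundles by \cite{To, VdB}, and the exterior product with $\cO\oplus \cO(1)$ on $\PP^1$ is $3$-tilting. The threefolds $V_{22}$ have a full exceptional collection of four bundles by \cite{Ku}, which is strong by \cite[Proposition 3.3]{BP}. So Proposition \ref{prop.block} applies to $Q$, $V_5$, $V_{22}$ and $W$. By Lemma \ref{lem.224} and Corollary \ref{cor.crit}, it remains to show that (\ref{eq.res}) is surjective for each entry of Table \ref{tab}.

We use three elementary facts.
\begin{enumerate}
\item[(i)] In $\PP^n$, the ideal sheaf of a line is 1-regular, and that of a rational normal curve in a linear subspace is 2-regular. For disjoint curves we have $\cI_{C\cup C'}\cong \cI_C\otimes \cI_{C'}$, with no higher Tor. Tensoring linear resolutions shows that its regularity is at most the sum of the two regularities.
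\item[(ii)] Let $C\cong \PP^1$, and let $C\to \PP^1$ have degree $a\geq 0$. Then
$$H^0(\cO_{\PP^1}(1))\otimes H^0(\cO_C(b))\to H^0(\cO_C(a+b))$$
is surjective if $a\leq b+1$, because the corresponding map of sheaves has kernel $\cO_C(b-a)$.
\item[(iii)] Suppose that (\ref{eq.res}) is surjective for a curve $Z$ without marked points. Then it remains so for a set $S$ of marked points, provided that $H^0(\cI_Z\otimes F_3)$ surjects onto the sum of the fibers of $\cI_Z\otimes F_3$ at the points of $S$.
\end{enumerate}

\smallskip
\noindent\emph{The case $X=\PP^3$.} By (i), every $\cI_Z$ in the list is 3-regular. So $H^1(\cI_Z(3))=0$ and $\cI_Z(3)$ is globally generated. By (iii), this also covers one marked point.

\smallskip
\noindent\emph{The case $X=Q$.} For 2-21, 2-29, 2-31, 3-15 and 3-20, the ideal sheaf of $Z$ in $\PP^4$ is 3-regular by (i). So quadrics surject onto $H^0(\cO(2)|_Z)$.

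For 3-10, write $Z=C_1\cup C_2$. Since $Q$ contains no plane, $C_1$ is cut out on $Q$ by a pencil of linear forms. This pencil has no base point on $C_2$. By (ii) with $a=b=2$, the quadrics vanishing on $C_1$ surject onto $H^0(\cO(2)|_{C_2})$. The same holds with $C_1$ and $C_2$ exchanged.

For 3-19, write $Z=\{x, y\}$. The linear form $t$ defining the tangent hyperplane at $y$ lies in $\cI_y^2(1)$. We have $t(x)\neq 0$, because the line through $x$ and $y$ is not in $Q$. So the products of $t$ with linear forms vanish in $\cO_Q/\cI_y^2$ and surject onto $\cO_Q/\cI_x^2$. The same holds with $x$ and $y$ exchanged.

For 4-4 and 5-1, the sheaf $\cI_Z(1)$ is globally generated, and linear forms separate any three points of a conic. So (iii) applies.

\smallskip
\noindent\emph{The case $X=V_5$.} All three curves are linearly normal.

\smallskip
\noindent\emph{The case $X=W$.} For 3-13, each of $H^0(\cO(1, 0))$ and $H^0(\cO(0, 1))$ restricts onto $H^0(\cO_{\PP^1}(2))$. Their products therefore span $H^0(\cO_{\PP^1}(4))$. For 3-24 and 4-7, a line and a pair of disjoint lines are linearly normal in the Segre embedding.

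\smallskip
\noindent\emph{The case $X=\PP^1\times \PP^2$.} For 3-5, 3-21 and 3-22, let $Z$ have bidegree $(a, e)$. It is embedded in $\PP^2$ as a line or a conic, so $H^0(\cO(0, 2))$ restricts onto $H^0(\cO_{\PP^1}(2e))$. Since $a\leq 2e+1$, (ii) applies.

For 4-5, write $Z=C\cup (\PP^1\times \{y\})$, where $C$ is as in 3-21 and maps onto the line $\{l=0\}$. The two curves are disjoint, so $l(y)\neq 0$. Hence the sections in $l\cdot H^0(\cO(1, 1))$ vanish on $C$ and surject onto the sections over $\PP^1\times \{y\}$. Together with the case 3-21, this gives surjectivity.

For 3-8 and 3-17, the Koszul resolutions
\begin{gather*}
0\to \cO(0, -2)\to \cO\oplus \cO(1, 0)\to \cI_Z(1, 2)\to 0, \\
0\to \cO(-1, 0)\to \cO(0, 1)^{\oplus 2}\to \cI_Z(1, 2)\to 0
\end{gather*}
give $H^1(\cI_Z(1, 2))=0$.

\smallskip
\noindent\emph{The case $X=(\PP^1)^3$.} The space $H^0(\cO(1, 1, 0))$ restricts onto $H^0(\cO_{\PP^1}(2))$. Since $a\leq 3$, (ii) applies.
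\end{proof}

Recall that an NCCR of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M$ a nonzero reflexive module, which has finite global dimension and is maximal Cohen--Macaulay over $R$.

\begin{theorem} \label{thm.char}
The five conditions of Theorem \ref{thm.main} are equivalent.
\end{theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (3) is Theorem \ref{thm.exist}, and (3) $\Rightarrow$ (2) is trivial. The implication (3) $\Rightarrow$ (4) is Theorem \ref{thm.helix} (1), and (3) $\Rightarrow$ (5) is \cite[Proposition 7.2]{VdB}; see also \cite{To}.

(2) or (4) $\Rightarrow$ (1): In either case $X$ has a tilting sheaf $T$, by Theorem \ref{thm.helix} (2) in case (4). Hence $\HH_{-1}(X)\cong \HH_{-1}(\End(T))=0$. By the Hochschild--Kostant--Rosenberg theorem, this group contains $H^2(\Omega^1_X)$. So $b_3(X)=2h^{1, 2}(X)=0$.

(5) $\Rightarrow$ (1): Let $R$ be the anticanonical ring, $\fm=R_{>0}$, and $U=\Spec R\setminus \{\fm\}$. Then $U$ is the $\mathbb G_m$-bundle over $X$ associated to $\omega_X$. Let $\Lambda=\End_R(M)$ be an NCCR.

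The ring $\Lambda_{\fm}$ is semilocal of finite global dimension, so $G_0(\Lambda_{\fm})\cong K_0(\Lambda_{\fm})$ is finitely generated. Since $U$ is regular, $M$ is locally free on $U$ by \cite[Theorem 4.4]{AG}. Thus $\Lambda$ is Morita equivalent to the structure sheaf on $U$, and $G_0(\Lambda_{\fm})$ surjects onto $G_0(\Spec R_{\fm}\setminus \{\fm\})$. It follows that $G_0(R_{\fm})$ is finitely generated.

The map $G_0(R)\to G_0(R_{\fm})$ is injective by a standard deformation argument, which we recall. Its kernel is generated by the classes $[R/\fp]$ for primes $\fp\not\subset \fm$. Such a prime contains an element $\sum_nf_n$ with $f_n\in R_n$ and $f_0=1$. Consider the $\CC[s]$-algebra homomorphism
$$R[s]\to (R/\fp)[s, s^{-1}], \qquad r\mapsto s^{-n}\bar r \quad (r\in R_n).$$
It kills $\sum_ns^nf_n$, so $s$ is invertible in the image, and the map is surjective. The derived fibers of this cyclic $R[s]$-module at $s=0$ and $s=1$ are $0$ and $R/\fp$. By homotopy invariance of $G_0$, we get $[R/\fp]=0$.

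Hence $G_0(R)$ and its quotient $G_0(U)$ are finitely generated. By Riemann--Roch, $\CH^2(U)_{\QQ}\cong \CH^2(X)_{\QQ}/K_X\cdot \Pic(X)_{\QQ}$ is finite dimensional, and so is $\CH^2(X)_{\QQ}$. The Abel--Jacobi map of a Fano threefold is surjective \cite{BlS}. So the intermediate Jacobian of $X$ is a complex torus which has finite rank as an abelian group. It is therefore zero, and $b_3(X)=0$.
\end{proof}

\begin{remark}
The helices obtained above are relative helices in the sense of \cite{MU}. We do not claim that the indecomposable summands of $T$ form an exceptional collection. Thus we do not decide whether all 59 families have a \emph{connected} regular $\ZZ$-algebra, in the sense of \cite{MN}, as a coordinate algebra. Nor do we answer Question \ref{q.main} for weak Fano threefolds in general, although Corollary \ref{cor.crit} does not require $\widetilde X$ to be Fano.
\end{remark}

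\subsection{An Example in Higher Dimension}

A Fano manifold of dimension $d\leq 3$ with a tilting bundle has a $d$-tilting bundle, by \cite{VdB} and Theorem \ref{thm.main}. This does not persist in all dimensions. The obstruction below is the Hochschild dimension studied in \cite{BF}.

\begin{theorem} \label{thm.counter}
For every $d\geq 7$, there is a Fano manifold $X$ of dimension $d$ which has a tilting bundle, but such that $\gldim \End(T)>d$ for every tilting sheaf $T$. In particular, $X$ has no $d$-tilting bundle, and $\coh X$ is not a quantum projective space in the sense of \cite{MU} or of \cite{MN}.
\end{theorem}

\begin{proof}
First let $d=7$. Put $P=\PP^4\times \PP^4$ and
$$X=\{x_0^4y_0+\cdots +x_4^4y_4=0\}\subset P.$$
This is a $\PP^3$-bundle over the first factor, and $\omega_X^{-1}\cong \cO(1, 4)$ is ample. The line bundles $\cO(a+4b, b)$, with $0\leq a\leq 4$ and $0\leq b\leq 3$, form a full exceptional collection by \cite{O2}. The sequence $0\to \cO_P(-4, -1)\to \cO_P\to \cO_X\to 0$ shows that $\cO_X(m, n)$ has no higher cohomology for $m\geq 0$ and $n\geq 1$. So the collection is strong.

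Consider the twisted conormal sequence
$$0\to \cO_X(-3, 3)\to \Omega^1_P(1, 4)|_X\to \Omega^1_X\otimes \omega_X^{-1}\to 0.$$
By Bott's formula, $\Omega^1_P(-3, 3)$ is acyclic and $\Omega^1_P(1, 4)$ has no higher cohomology. So the middle term has no higher cohomology. Since $\cO_P(-3, 3)$ is acyclic, we obtain
$$H^2(\wedge^6T_X)\cong H^2(\Omega^1_X\otimes \omega_X^{-1})\cong H^3(\cO_X(-3, 3))\cong H^4(\cO_P(-7, 2))\neq 0.$$
Thus $\HH^8(X)\neq 0$. For $d>7$, we replace $X$ by $X\times \PP^{d-7}$. Since $\HH^n(\PP^n)\neq 0$, the K\"unneth formula gives $\HH^{d+1}(X)\neq 0$ in all cases.

If $T$ is a tilting sheaf, then $\HH^{d+1}(\End(T))\cong \HH^{d+1}(X)\neq 0$. The global dimension of a finite dimensional $\CC$-algebra equals its projective dimension as a bimodule \cite{Ha}, so $\gldim \End(T)\geq d+1$. The last assertion follows from Theorem \ref{thm.helix} (2).
\end{proof}

\end{document}
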